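\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\mathrm e}
\newcommand{\md}{\mathrm{model}}
\DeclareMathOperator{\rad}{rad}

\title{Counting square-free values of random polynomials of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the mean square of the error term in the count of square-free values $P(n)$, $n\leq x$, over polynomials of degree $d\geq3$ and height $H$, for $x\leq H^{3/4-\epsilon}$. In large degree the range becomes $x\leq H^{2-\epsilon}$, and $x\leq H^{3-\epsilon}$ for irreducible polynomials.
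\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For $P\in\Z[t]$ let $\varrho_P(m)$ be the number of roots of $P$ modulo $m$, and put
$$E_P(x):=\sum_{n\leq x}\mu(P(n))^2-\mathfrak S_Px,\qquad
\mathfrak S_P:=\prod_{\ell\ \mathrm{prime}}\Big(1-\frac{\varrho_P(\ell^2)}{\ell^2}\Big).$$
One expects that $E_P(x)=o(x)$. Hooley \cite{Ho} proved this for irreducible cubics, the preprint \cite{O4} treats irreducible quartics, and Granville \cite{Gr} deduced the general case from the abc-conjecture.

More is known on average over the set $\cP_d(H)$ of integer polynomials of degree $d$ with coefficients in $[-H,H]$. After work of Filaseta \cite{Fi} and Shparlinski \cite{Sh}, Browning--Shparlinski \cite{BS} saved a power of $x$ in the first moment when $x\leq H^\alpha$ and $\alpha<1/(d-3)$, and Jelinek \cite{Je} bounded the second moment. Sofos \cite[Theorem 1.1]{So} found the true order of magnitude. With
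$$\gamma_0:=-4\frac{\zeta(-1/2)}{\zeta(2)^2}\prod_\ell\Big(1-\frac{2-\ell^{-1/2}+\ell^{-1}}{(\ell+1)^2}\Big),$$
he showed that for $d\geq3$ and $\alpha<1/(d+3)$ there is $\delta>0$ such that
\begin{equation}\label{main}
(2H)^{-d-1}\sum_{P\in\cP_d(H)}E_P(x)^2=\gamma_0x^{1/2}+O(x^{1/2-\delta})\qquad(x\leq H^\alpha).
\end{equation}
For $\alpha<1/(d+28/9)$ he obtained the error term $O(x^{4/9+\epsilon})$. Simhi \cite{Si} has since computed the $m$-th moment for $H\geq x^{C_dm^2}$, and proved that $E_P(x)/x^{1/4}$ tends to a Gaussian mixture when $x=H^{o(1)}$ and $x\to\infty$.

The exponent in Sofos's range tends to $0$ with increasing $d$. We replace it by one that is at least $3/4$ and grows with $d$.

\begin{theorem}\label{T1}
Let $d\geq3$ and let $x$ be a positive integer.
\begin{enumerate}
\item For each $\alpha<\min\{\frac d{d+1},\frac9{10}\}$ there is $\delta>0$ such that \eqref{main} holds.
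\item There is an absolute constant $d_0$ such that, if $d\geq d_0$, the same is true for each $\alpha<2$.
\item For any $\epsilon>0$ and all $x\leq H^{1/3}$ we have
$$(2H)^{-d-1}\sum_{P\in\cP_d(H)}E_P(x)^2=\gamma_0x^{1/2}+O(x^{1/4+\epsilon}).$$
\end{enumerate}
The implied constants depend at most on $d$, $\alpha$ and $\epsilon$.
\end{theorem}

\begin{theorem}\label{T2}
For each $\alpha<3$ there are $d_1$ and $\delta>0$ such that, for all $d\geq d_1$, the formula \eqref{main} holds with the sum restricted to polynomials irreducible over $\mathbb Q$.
\end{theorem}

We expand $E_P(x)$ in the characters $P\mapsto\exp(2\pi iaP(r)/q)$. Such expansions go back to Hall \cite{Ha} for short intervals and are used in \cite{GMR,Si}. The difficulty is that, once $x$ is comparable with $H$, these characters are far from orthogonal on $\cP_d(H)$. For Theorem \ref{T1}(1) we count the pairs of characters that lie close together. The main new ingredient in large degree is Lemma \ref{sieve}, a large sieve inequality over irreducible polynomials that allows $q$ to be any fixed power of $H$.

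The reason behind it is that $P(r)$ equidistributes modulo $q$ unless $r$ is a root of a small polynomial $g$ modulo a large divisor of $q$. This principle is familiar from Konyagin \cite{Ko} and Breuillard--Varj\'u \cite{BV}. We show that the remaining bias is carried by the multiples of $g$, which are reducible. Lattices were brought to the present problem in \cite{BS}.

\begin{remark}[The full range]
One would like \eqref{main} for every $\alpha$, and we do not prove this. The constants $d_0,d_1$ are effective but very large. The exponent $3$ comes only from the bound for large square divisors in Lemma \ref{digits}, since \S\ref{s5} does not restrict $x$. The exponent $2$ comes from the reducible polynomials, for which we get the bound $xH^{-1+\epsilon}$. Passing it appears to need a zero-free half-plane for $L$-functions, such as that of \cite{O7}, together with a uniform power saving for square-free values of cubics.
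\end{remark}

\begin{notation}
The letter $\ell$ denotes a prime, $k,k',b$ denote square-free positive integers and $q,q'$ cube-free ones. We write $|P|$ for the height, $\mathcal C(P)$ for the content, $k\sim K$ for $K<k\leq2K$, $\|y\|$ for the distance from $y$ to $\Z$, $\e(y)=\exp(2\pi iy)$, and $c_q$ for the Ramanujan sum. We set $\mu(0)=0$. Irreducibility and repeated factors refer to $\mathbb Q[t]$. Put
$$\|F\|_H^2:=(2H)^{-d-1}\sum_{P\in\cP_d(H)}|F(P)|^2,$$
and define $\|F\|_*$ in the same way with only irreducible $P$ in the sum. Implied constants may depend on $d$, $\epsilon$ and the other fixed parameters. The small number $\epsilon>0$ may change from line to line, and we may always assume that $H$ is large.
\end{notation}

\section{Preparations}
\begin{lemma}\label{factor}
Fix $D\geq2$.
\begin{enumerate}
\item Only $O(H^{D-1+\epsilon})$ integer polynomials of degree at most $D$ and height at most $H$ have a repeated factor.
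\item Fix an integer $1\leq C\leq D/4$. Write $P\in\cP_D(H)$ as $hR$, with $R$ irreducible of the largest possible degree and $h$ primitive. With $O(H^{D+1-C+\epsilon})$ exceptions, $\deg h<C$ and $|h|\leq H^{2C/D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Gelfond's inequality $|fg|\asymp|f||g|$. The primitive $g$ of degree $j$ and height $\asymp Y$ give $O(Y^{j+1}(H/Y^2)^{D-2j+1})$ non-zero multiples of $g^2$, where $Y\ll H^{1/2}$. This is $O(H^{D-1})$, which proves (1). They give $O(H^{D+1-j}Y^{2j-D})$ non-zero multiples of $g$. If $\deg h\geq C$ then $P$ has a factor with degree in $[C,D/2]$. If $j=\deg h<C$ then $D-2j\geq D/2$. In both cases (2) follows by summing over dyadic $Y$.
\end{proof}

\begin{lemma}\label{roots}
Let $Q\in\Z[t]$ have degree at most $d$. Then
\begin{equation}\label{count}
\#\{n\leq x:k^2\mid Q(n)\}=x\varrho_Q(k^2)k^{-2}+O(k^\epsilon).
\end{equation}
If $Q\neq0$ has no repeated factor, then for $K\geq1$
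\begin{equation}\label{rho}
\sum_{k\leq K}\sum_{e\mid k^2}\varrho_Q(e)\ll(K|Q|)^\epsilon K\,\mathcal C(Q)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
By Hensel's lemma, the solutions of $\ell^2\mid Q(n)$ form a disjoint union of at most $d$ residue classes to the moduli $1,\ell,\ell^2$. This gives \eqref{count}. The modulus $1$ occurs only if $\ell^2\mid\mathcal C(Q)$. The modulus $\ell$ occurs only if $\ell$ divides $M=\mathcal C(Q)\operatorname{disc}(Q)$, where the discriminant is taken to be $1$ in degree at most $1$. Hence the sum over $e$ is $O(k^\epsilon(k,M)\mathcal C(Q)^{1/2})$, and \eqref{rho} follows.
\end{proof}
When applying \eqref{rho} we use that $\mathcal C(Q)$ has bounded mean if at least three coefficients range over $[-H,H]$. We also need, for $u\neq0$ and $z\geq1$,
\begin{equation}\label{sigma}
\sigma_z(u):=\sum_{k>z}\frac{(k^2,u)}{k^2}\ll|u|^\epsilon\sum_{b^2\mid u}\min\{1,b/z\}.
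\end{equation}
To see this, write $k=bb'c$, where $b^2\mid u$, each prime of $b'$ divides $u$ exactly once, and $(c,u)=1$. The term is then $1/(b'c^2)$, and we sum over $c>z/(bb')$.

Put $G(q):=\zeta(2)^{-1}\prod_{\ell\mid q}(1-\ell^2)^{-1}$, so that $G(q)\ll\rad(q)^{-2}\leq1/q$. Define
$$y_k(u):=\sum_{\rad q=k}G(q)c_q(u)=\frac1{\zeta(2)}\prod_{\ell\mid k}\frac{1-\ell^2\mathbf 1_{\ell^2\mid u}}{\ell^2-1},\qquad M_z(u):=\sum_{k\leq z}y_k(u).$$
For $u\neq0$ we have $\sum_ky_k(u)=\mu(u)^2$, and therefore
\begin{equation}\label{Mz}
\mu(u)^2-M_z(u)\ll\sigma_z(u).
\end{equation}
The mean of $y_k(P(n))$ over $n\bmod k^2$ is
$s_k(P):=\zeta(2)^{-1}\prod_{\ell\mid k}(1-\varrho_P(\ell^2))/(\ell^2-1)$. Writing $\delta_q(r):=\#\{n\leq x:n\equiv r\bmod q\}-x/q$, we obtain
\begin{equation}\label{split}
E_P(x)=F_z(P)+A_z(P)-xS_z(P),
\end{equation}
where
$$F_z(P):=\sum_{\rad q\leq z}\ \sum_{r\bmod q}G(q)\delta_q(r)c_q(P(r)),$$
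$$A_z(P):=\sum_{n\leq x}\big(\mu(P(n))^2-M_z(P(n))\big),\qquad S_z(P):=\mathfrak S_P-\sum_{k\leq z}s_k(P).$$
If $P\in\cP_d(H)$ has no repeated factor then $\mathfrak S_P=\sum_ks_k(P)$, and \eqref{rho} gives
\begin{equation}\label{Sz}
S_z(P)\ll(zH)^\epsilon\mathcal C(P)^{1/2}z^{-1}.
\end{equation}
For every $P\in\cP_d(H)$ we have $S_z(P)\ll(zH)^\epsilon$, because the $\ell$-factor of $s_k(P)$ is $-1$ if $\ell^2\mid\mathcal C(P)$ and $O(1/\ell)$ otherwise.

A \emph{frequency} of conductor $q$ is a homomorphism $\omega:\Z[t]\to\R/\Z$ of the form $f\mapsto af(r)/q$ with $(a,q)=1$. It is determined by $\omega(1)$ and $\omega(t)$. By the Chinese remainder theorem it is a sum of $\ell$-components, which are frequencies of conductor dividing $\ell^2$. For a homomorphism $\xi$ put $\|\xi\|:=\max_{0\leq j\leq d}\|\xi(t^j)\|$. A finite sum $F(P)=\sum_\omega\widehat F(\omega)\e(\omega(P))$ is periodic in the coefficients of $P$, and its mean square over a period is
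$$\|F\|_\md^2:=\sum_\omega|\widehat F(\omega)|^2.$$

For $1\leq U\leq H$, convolution provides smooth functions $W^\pm:\R^{d+1}\to[0,1]$ supported in $[-3H,3H]^{d+1}$ with the following properties. Their derivatives of order $i$ are $O(U^{-i})$, we have $W^-\leq\mathbf 1_{\cP_d(H)}\leq W^+$ at integer points, and $\sum_PW^\pm(P)=(2H)^{d+1}+O(UH^d)$. For each fixed $J$, Poisson summation gives
\begin{equation}\label{poisson}
\sum_PW^\pm(P)\e(\xi(P))\ll H^{d+1}(U\|\xi\|)^{-J}.
\end{equation}

\begin{lemma}\label{smooth}
If $F$ has conductors $H^{O(1)}$ and $1\leq T\leq H^{1-\epsilon}$, then
$$\|F\|_H^2=(1+O(TH^{\epsilon-1}))\|F\|_\md^2+O\Big(\sum_{0<\|\omega-\omega'\|\leq1/T}|\widehat F(\omega)\widehat F(\omega')|\Big).$$
\end{lemma}
\begin{proof}
Take $U=TH^\epsilon$, expand $\sum_PW^\pm(P)|F(P)|^2$ and apply \eqref{poisson} with $J$ large.
\end{proof}

The next lemma views $P(n)$ as an integer with restricted digits in base $n$. Square-free integers of this kind were studied in \cite{EMS}, and the count in (1) is also used in \cite[Appendix A]{ZZW}.

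\begin{lemma}\label{digits}
\begin{enumerate}
\item If $1\leq n\leq H$, then each integer equals $P(n)$ for $O((H/n)^d)$ polynomials $P\in\cP_d(H)$.
\item Fix $1\leq\alpha<3$ and put $c=(3-\alpha)/(1+\alpha)$. If $1\leq n\leq H^\alpha$ and $K\geq1$, then
$$H^{-d-1}\sum_{k>K}\#\{P\in\cP_d(H):k^2\mid P(n)\neq0\}\ll HK^{-c}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Given $P(n)$, each of the lowest $d$ coefficients is determined modulo $n$ by the previous ones, and the last is then determined exactly. This proves (1). It also proves (2) for $n\leq H$, because $P(n)\ll Hn^d$.

Let $n>H$. It suffices to treat $k\sim K$. Let $\mathcal A_j$ be the set of values $Q(n)$ with $\deg Q<j$ and $|Q|\leq2H$. Each value arises $O(1)$ times and is $O(H^{\alpha j})$, and $\#(\mathcal A_j-\mathcal A_j)\ll H^j$. Let $N_j$ count the pairs $(u,k)$ with $k\sim K$ and $0\neq uk^2\in\mathcal A_j$. By the divisor bound, an element $uk^2$, or a non-zero difference $u(k-k')(k+k')$, determines its variables up to $O(H^\epsilon)$ choices. So there are $O(H^{j+\epsilon})$ triples $(u,k,k')$ for which $(u,k)$ and $(u,k')$ are both counted. As $u$ takes $O(H^{\alpha j}K^{-2})$ values, Cauchy's inequality gives
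$$H^{-j}N_j\ll H^{(\alpha-1)j/2+\epsilon}K^{-1}\qquad(1\leq j\leq d+1).$$
Let $j$ be the least positive integer with $H^j\geq K^{4/(1+\alpha)}$. For this $j$, and for all smaller ones, the right-hand side is $O(HK^{-c})$. If $j\geq d+1$ we are done, by the bound for $N_{d+1}$. Otherwise fix all but the lowest $j$ coefficients of $P$. Two polynomials with $k^2\mid P(n)$ then differ by a $Q$ as above with $k^2\mid Q(n)$. The quantity to be bounded is therefore $O(H^{-j}(K+N_j))$, and $KH^{-j}\leq K^{-c}$.
\end{proof}

\section{The variance in the model}
Put $\psi(y):=\{y\}(1-\{y\})$. Then $\sum_{r\bmod q}\delta_q(r)^2=q\psi(x/q)\leq x$. Hence
\begin{equation}\label{model}
\|F_z\|_\md^2=V(x)+O(x/z),\qquad V(x):=\sum_qG(q)^2q\varphi(q)\psi(x/q),
\end{equation}
and $\|F_z\|_\md^2\leq V(x)$.

\begin{lemma}\label{V}
We have $V(x)=\gamma_0x^{1/2}+O(x^{1/4+\epsilon})$.
\end{lemma}
\begin{proof}
We first show that for $y>0$
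\begin{equation}\label{psi}
\sum_{j\geq1}\psi(y/j^2)=\int_0^\infty\psi(y/t^2)\,\mathrm dt+O(\min\{y^{1/4},y^{1/2}\}).
\end{equation}
This is clear for $y\leq1$, so let $y>1$. The range below $y^{1/4}$ contributes $O(y^{1/4})$ to both sides. Above $y^{3/8}$ the function $\psi(y/t^2)$ has total variation $O(y^{1/4})$. In between, use $\psi(v)=\frac16-\sum_{h\geq1}(\pi h)^{-2}\cos(2\pi hv)$. By the second derivative test \cite[Lemma 4.4, Theorem 5.9]{Ti}, the sum and the integral of $\e(hy/t^2)$ over a subinterval of $[K,2K]$ are both $O((hy)^{1/2}K^{-1}+K^2(hy)^{-1/2})$. Summing over $h$ and dyadic $K$ proves \eqref{psi}. By \cite[\S2.1]{Ti}, the integral equals
$$y^{1/2}\int_0^\infty(1-2\{v\})v^{-1/2}\,\mathrm dv=-4\zeta(-1/2)y^{1/2}.$$
Next,
$$\sum_q\frac{G(q)^2q\varphi(q)}{q^s}=\frac1{\zeta(2)^2}\prod_\ell\Big(1+\frac{\ell^{1-s}+\ell^{3-2s}}{(\ell-1)(\ell+1)^2}\Big)=\zeta(2s)\sum_{m\geq1}\frac{u(m)}{m^s},$$
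say. Comparing Euler factors shows that the last series converges absolutely for $\Re s>1/4$, and that its value at $s=1/2$ is $\gamma_0/(-4\zeta(-1/2))$. Now apply \eqref{psi} in $V(x)=\sum_mu(m)\sum_j\psi(x/(mj^2))$.
\end{proof}

\section{Transition to the model}
In this section $d\geq3$ is arbitrary.

\begin{lemma}\label{close}
Let $q,q'$ have radicals $k,k'$ and let $T\geq1$. The number of pairs of frequencies with conductors $q,q'$ and $0<\|\omega-\omega'\|\leq1/T$ is
$$\ll(qq')^{1+\epsilon}\,\frac{(k,k')}T\Big(1+\frac{qq'}{T^2}\Big).$$
\end{lemma}
\begin{proof}
Let $e$ be the product of the primes $\ell$ such that $\ell^2\mid(q,q')$ and the two $\ell$-components agree. These components can be chosen in at most $e^4$ ways, and removing them divides $qq'$ by $e^4$. So we may assume that $e=1$.

Put $Q=[q,q']$, $Y=Q/T$ and $m=Q^2/(qq')$. For $j\leq2$ write $(\omega-\omega')(t^j)\equiv h_j/Q$ with $|h_j|\leq Y$. Since $\omega\neq\omega'$, we have $Y\geq1$. The $2\times2$ matrix $(h_{i+j}/Q)$ has the form $M/q+M'/q'+M''$, with integer matrices and $\det M=\det M'=0$. Its determinant thus lies in $(qq')^{-1}\Z$, that is,
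$$h_0h_2\equiv h_1^2\bmod m.$$
By the divisor bound there are $O(Y^{1+\epsilon}(1+Y^2/m))$ solutions with $h_0h_2\neq0$. There are $O(Y(1+Ym^{-1/2}))$ others, which is no larger. Note that $Y^2/m=qq'/T^2$.

Given $(h_0,h_1,h_2)$, either $\ell$-component determines the other. This leaves at most one choice at $\ell$ if $\ell\nmid(q,q')$, and at most $\ell^2$ choices if $\ell$ divides $(q,q')$ exactly once. Suppose $\ell^2\mid(q,q')$. Let the $\ell$-components of $\omega$ and $\omega-\omega'$ send $t^j$ to $ar^j/\ell^2$ and $\xi_j/\ell^2$ respectively. Then $(a-\xi_0)(ar^2-\xi_2)\equiv(ar-\xi_1)^2$, so
$$a(\xi_0r^2-2\xi_1r+\xi_2)\equiv\xi_0\xi_2-\xi_1^2\bmod\ell^2.$$
As $e=1$, this congruence in $(a,r)$ is non-trivial for odd $\ell$, and so it has $O(\ell^3)$ solutions. Hence each triple comes from $O(Q^\epsilon(q,q')(k,k'))$ pairs, and the lemma follows.
\end{proof}

\begin{lemma}\label{low}
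For $1\leq z\leq H^{3/4}$ and $1\leq T\leq H^{1-\epsilon}$ we have
\begin{align*}
\|F_z\|_H^2&=V(x)+O\big(x/z+H^\epsilon(x^{1/2}T/H+z^2/T+z^6/T^3)\big),\\
\|S_z\|_H^2&\ll H^\epsilon(z^{-3}+H^{-3/2}).
\end{align*}
\end{lemma}
\begin{proof}
The coefficients of $F_z$ are $O(1/q)$ and $\sum_{k,k'\leq z}(k,k')\ll z^{2+\epsilon}$. So the first estimate follows from \eqref{model} and Lemmas \ref{smooth} and \ref{close}.

A sum of $s_k$ over a subinterval of $(K,2K]$ has coefficients $G(q)/q\ll K^{-2}q^{-1}$. By the same lemmas, with $T=H^{1-\epsilon}$, its mean square is $O(H^\epsilon(K^{-3}+K^{-2}H^{-1}+K^2H^{-3}))$. We use this for $z\leq K\leq Z:=H^{3/4}$. Finally, \eqref{Sz} and Lemma \ref{factor}(1) give $\|S_Z\|_H^2\ll H^\epsilon(Z^{-2}+H^{-2})$.
\end{proof}

To bound $A_z$ we need the large sieve for square moduli of Baier--Zhao \cite[Theorem 1]{BZ}. It implies that
$$\sum_{c\leq C}\ \sum_{\substack{a\bmod c^2\\(a,c)=1}}\Big|\sum_{n\leq N}a_n\e(an/c^2)\Big|^2\ll(CN)^\epsilon(C^3+N+N^{1/2}C^2)\sum_{n\leq N}|a_n|^2.$$

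\begin{lemma}\label{farey}
Let $1\leq K\leq X^{1/2}$. An interval of length $1/X$ contains $O(X^\epsilon(1+K^2X^{-1/2}))$ reduced fractions $a/q$ with $\rad q\leq2K$.
\end{lemma}
\begin{proof}
Taking $a_n=\e(-n\theta)$ shows that an interval of length $O(1/N)$ contains
$$\ll(CN)^\epsilon(1+C^3/N+C^2/N^{1/2})$$
reduced fractions $a/c^2$ with $c\leq C$. Write $q=bc^2$ with $bc=\rad q$. For fixed $b$, multiply by $b$ and take $C=2K/b$ and $N\asymp X/b$. This gives $O(X^\epsilon(1+b^{-3/2}K^2X^{-1/2}))$ fractions, which suffices for $b\leq1+K^2X^{-1/2}$. For larger $b$ we have $q\leq4K^2/b\leq4X^{1/2}$, and there are $O(1)$ such fractions in all.
\end{proof}

\begin{lemma}\label{high}
If $x\leq H^{d/(d+1)}$ and $x^{1/2}\leq z\leq H$, then
$$\|A_z\|_H^2\ll H^\epsilon\Big(\frac xz+\frac{x^4}{z^2H^2}+\frac{x^{3/4}}{H^{1/4}}+\frac{z^2}H\Big).$$
\end{lemma}
\begin{proof}
We may restrict $n$ to $(N/2,N]$, where $1\leq N\leq x$. Put $X=HN^d$ and $Z=\max\{z,N^{5/4}H^{1/4}\}$.

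Consider first $\mu^2-M_Z$. By Cauchy's inequality, Lemma \ref{digits}(1), \eqref{sigma} and \eqref{Mz}, the $n$ with $P(n)\neq0$ give a mean square
$$\ll\frac{N^2}X\sum_{0<|u|\ll X}\sigma_Z(u)^2\ll H^\epsilon N^2\sum_b\frac{\min\{1,b/Z\}^2}{b^2}\ll\frac{H^\epsilon N^2}Z.$$
A proportion $O(N/X)$ of the $P$ vanish at some $n$. Each has at most $d$ zeros, and $M_Z(0)\ll Z$. The zeros thus contribute $O(NZ^2/X)$. Both bounds are admissible.

It remains to treat $\sum_n\sum_ky_k(P(n))$ with $k$ in a subinterval of $(K,2K]$, where $z\leq K\leq N^{5/4}H^{1/4}$. Let $T=H^{1-\epsilon}$. By Lemma \ref{smooth}, the mean square is $O(K^{-4})$ times the number of $(\theta,n,\theta',m)$ with
$$\|\theta n^j-\theta'm^j\|\leq1/T\qquad(0\leq j\leq d).$$
Here $n,m\in(N/2,N]$, and $\theta,\theta'\in\R/\Z$ have cube-free denominators with radical in $(K,2K]$.

Fix $\theta,n,m$. The difference $\gamma$ of two possible $\theta'$ satisfies $\|\gamma m^j\|\leq2/T$ for all $j\leq d$. Since $m\leq T/8$, induction on $j$ gives $\|\gamma\|\leq2/(Tm^d)$. By Lemma \ref{farey} there are $O(H^\epsilon(1+K^2X^{-1/2}))$ choices for $\theta'$.

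Now write $\theta=a/k^2$, $h=n-m$ and $L=T/(16dN)$, so that $L^d\gg NH^{-\epsilon}$. Eliminating $\theta'$ gives $\|ahn^j/k^2\|\leq1/(8dL)$ for $j<d$. The sum of $\e(ahQ(n)/k^2)$, over the $Q$ of degree less than $d$ with coefficients in $[0,L]$, then has modulus $\gg L^d$. Squaring and summing over $a\bmod k^2$, we see that the number of $(\theta,n,m)$ is
\begin{equation}\label{fejer}
\ll K^2L^{-d}\,\#\{(Q,k,h,n):\deg Q<d,\ |Q|\leq L,\ |h|\leq N,\ k^2\mid hQ(n)\}.
\end{equation}
There are $O(KN^2+KNL^d)$ tuples with $hQ(n)=0$. In the other tuples, $h$ takes at most $2N(k^2,Q(n))/k^2$ values. As $N\leq k^2$, we have
$$\sum_n(k^2,Q(n))k^{-2}\leq\sum_{e\mid k^2}\varrho_Q(e).$$
By \eqref{rho}, the $Q$ without repeated factors therefore give $O(H^\epsilon KNL^d)$ tuples. There are $O(L^{d-2+\epsilon})$ other $Q$ by Lemma \ref{factor}(1), and each gives $O(H^\epsilon N^2)$ tuples by \eqref{sigma}. Hence \eqref{fejer} is $O(H^\epsilon K^2(KN+N^2L^{-2}))$, and the mean square is
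$$\ll H^\epsilon\Big(1+\frac{K^2}{X^{1/2}}\Big)\Big(\frac NK+\frac{N^4}{K^2H^2}\Big)\ll H^\epsilon\Big(\frac Nz+\frac{N^4}{z^2H^2}+\frac{N^{3/4}}{H^{1/4}}\Big),$$
since $X\geq HN^3$.
\end{proof}

\section{A large sieve over irreducible polynomials}\label{s5}
Fix an integer $B\geq2$ and put $C=3B+2$ and $\eta=10^{-3}$. Throughout this section all conductors are at most $H^B$, and $d$ is sufficiently large in terms of $B$.

Let $\mathcal I$ be the set of irreducible integer polynomials with degree in $(d-C,d]$. Let $W$ be either of $W^\pm$ with $U=H^{3/4}$, and put
$$\nu(\xi):=(2H)^{-d-1}\sum_{P\in\mathcal I}W(P)\e(\xi(P)).$$
The two choices of $W$ give a lower and an upper bound $\sum_{\omega,\omega'}\widehat F(\omega)\overline{\widehat F(\omega')}\nu(\omega-\omega')$ for $\|F\|_*^2$.

To $(q,r)$ and $(q',r')$ we attach the ideal
$$I:=\{f\in\Z[t]:q\mid f(r),\ q'\mid f(r')\}.$$
It contains $(t-r)(t-r')$. For each $D\geq1$, its elements of degree at most $D$ form a lattice of determinant $N:=qq'/(q,q',r-r')\leq H^{2B}$.

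\begin{lemma}\label{upper}
The number of $P\in\mathcal I\cap I$ with $|P|\leq3H$ is $O(H^{d+1+\eta}/N)$.
\end{lemma}
\begin{proof}
We count those of a given degree $D$, assuming that there is one, say $P_0$. Put $s=2B<D$. By the box principle, and after multiplication by a power of $t$, the ideal $I$ contains an $f$ of degree exactly $s$ with $|f|\leq H$. Since $P_0$ is irreducible, it is coprime to $f$. Hence the $D+s$ polynomials $t^if$ ($i<D$) and $t^jP_0$ ($j<s$) are linearly independent. The lattice of elements of $I$ of degree less than $D+s$ thus has all its successive minima $O(H)$. It therefore has $O(H^{D+s}/N)$ points of height $O(H)$.

In the same way, $I$ contains an $f_1$ of degree exactly $D+1$ with $|f_1|\leq N^{1/(D+2)}$. Let $P$ be one of the polynomials being counted, and let $\deg Q\leq s-2$ and $|Q|\leq H/|f_1|$. The polynomials $P+f_1Q$ are distinct points of the above lattice, of height $O(H)$. So the number of $P$ is $O(H^{D+1}|f_1|^{s-1}/N)$, and $|f_1|^{s-1}\leq H^{s^2/D}\leq H^\eta$.
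\end{proof}

\begin{lemma}\label{vanish}
There is a set $\mathcal G$ of at most $H^\eta$ primitive polynomials, of degree at most $8B+C$, with the following property. If $\xi=\omega-\omega'$ is a difference of two frequencies, then either $\xi$ vanishes on $g\Z[t]$ for some $g\in\mathcal G$, or $\nu(\xi)\ll H^{-3B-1}$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal attached to $\omega,\omega'$, so that $\xi$ vanishes on $I$. Put $D=\lfloor d/4\rfloor$, and let $\mathcal S$ be the set of $f\in I$ with $\deg f\leq D$ and $|f|\leq H^{1/4}$. Let $g_0$ be the primitive greatest common divisor of $\mathcal S$ in $\mathbb Q[t]$, of degree $s$. The box principle and Gelfond's inequality give
$$H^{(D+1)/4}N^{-1}\leq\#\mathcal S\ll(H^{1/4}/|g_0|)^{D+1-s}.$$
Hence $s\leq8B$ and $|g_0|\ll H^{16B/d}$.

We claim that a homomorphism $\chi:\Z[t]\to\R/\Z$ that vanishes on $I$, and has $\|\chi(t^j)\|\leq H^{-1/3}$ for all $j\leq2D+1$, must vanish on $g_0\Z[t]$. Lift $\chi$ to a real linear form $\tilde\chi$ in degree at most $2D+1$, with $|\tilde\chi(t^j)|\leq H^{-1/3}$. For $f\in\mathcal S$ and $i\leq D+1$, the number $\tilde\chi(t^if)$ is an integer of size $O(H^{-1/12})$, hence zero. The rational span of $\mathcal S$ contains $f_1,f_2$ with greatest common divisor $g_0$, and then $g_0=u_1f_1+u_2f_2$ with $\deg u_i\leq D$. Thus $\chi(g_0)=\chi(tg_0)=0$. The claim follows because $I$ contains a monic quadratic.

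Let $\mathcal H$ be the set of primitive polynomials with positive leading coefficient, degree less than $C$ and Mahler measure at most $H^{5C/d}$. This set is closed under taking divisors. Let $\mu(h)$ denote the M\"obius function of $\mathbb Q[t]$. By Lemma \ref{factor}(2),
$$\sum_{h\in\mathcal H,\ h\mid P}\mu(h)=\mathbf 1_{\mathcal I}(P)$$
for all but $O(H^{d+1-C+\epsilon})$ of the $P$ in the support of $W$. The sum is $O(1)$ if $P\neq0$, and at most $\#\mathcal H$ in modulus if $P=0$. Therefore
$$\nu(\xi)=(2H)^{-d-1}\sum_{h\in\mathcal H}\mu(h)\sum_{\deg R\leq d-\deg h}W(hR)\e(\xi(hR))+O(H^{-3B-1}).$$
Suppose that $\xi$ does not vanish on $g_0h\Z[t]$. The claim, applied to $\chi(R)=\xi(hR)$, gives some $j\leq2D+1\leq d-C$ with $\|\xi(ht^j)\|>H^{-1/3}$. The function $R\mapsto W(hR)$ is supported on $|R|\ll H$, and its derivatives of order $i$ are $O(H^{-i/2})$. By Poisson summation, the sum over $R$ is then smaller than any fixed power of $H^{-1}$. We may thus take for $\mathcal G$ the set of all primitive polynomials of degree at most $8B+C$ and height at most $H^{(17B+5C)/d}$.
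\end{proof}

\begin{lemma}\label{sieve}
If $F(P)=\sum_{q\leq H^B}\sum_{r\bmod q}\beta(q,r)c_q(P(r))$ with $\beta(q,r)\in\mathbb C$, then
$$\|F\|_*^2\ll H^{3\eta}\|F\|_\md^2.$$
\end{lemma}
\begin{proof}
Take $W=W^+$ and expand the square. The pair $(q,r),(q',r')$ occurs with the factor
$$\Gamma=(2H)^{-d-1}\sum_{P\in\mathcal I}W(P)c_q(P(r))c_{q'}(P(r')).$$
Call the pair \emph{linked} if $q/(q,g(r))=q'/(q',g(r'))$ for some $g\in\mathcal G$. If it is not linked, then no corresponding $\omega-\omega'$ vanishes at any $g\in\mathcal G$, so $\Gamma\ll H^{-3B-1}qq'$ by Lemma \ref{vanish}. By Cauchy's inequality these pairs contribute $O(\sum q|\beta(q,r)|^2)$.

For linked pairs we use $|c_q(u)|\leq\sum_{e\mid(q,u)}e$ and Lemma \ref{upper}, which give
$$\Gamma\ll H^\eta\sum_{e\mid q}\sum_{e'\mid q'}(e,e',r-r')\ll H^{\eta+\epsilon}(q,q',r-r').$$
Since $2|\beta\beta'|\leq|\beta|^2q/q'+|\beta'|^2q'/q$, their contribution is
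$$\ll H^{\eta+\epsilon}\sum_{q,r}q|\beta(q,r)|^2\sum_{g\in\mathcal G}\ \sum_{\substack{q',r'\\ \text{linked to }q,r\text{ by }g}}\frac{(q,q',r-r')}{q'}.$$
We bound the innermost sum by an Euler product over $\ell\leq H^B$. The factor at $\ell\mid q$ is at most $6$. If $\ell\nmid q$ then the $\ell$-part of $q'$ divides $g(r')$, so the factor is $1+\varrho_g(\ell)/\ell+\varrho_g(\ell^2)/\ell^2=1+O(1/\ell)$. The innermost sum is therefore $O(H^\epsilon)$. To conclude, note that $\|F\|_\md^2=\sum\varphi(q)|\beta(q,r)|^2$ and $q\ll H^\epsilon\varphi(q)$.
\end{proof}

\begin{lemma}\label{irr}
For all $x\geq1$ and $1\leq z\leq H^{B/2}$ we have $\|F_z\|_*^2=V(x)+O(x/z+x^{1/2}H^{-1/100})$.
\end{lemma}
\begin{proof}
Put $Y=H^{1/20}$, and call $(q,r)$ \emph{exceptional} if $(q,g(r))>Y$ for some $g\in\mathcal G$. Write $F_z=F'+F''$, where $F''$ collects the exceptional pairs.

For given $q$, the exceptional $r$ lie in $O(H^{\eta+\epsilon})$ residue classes to square-free moduli $e\mid q$ with $e>Y^{1/2}$. The sum of $\delta_q(r)^2$ over one such class is $O(1+\min\{q,x\}/e)$. Hence
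$$\|F''\|_\md^2\ll H^{\eta+\epsilon}\sum_{k>Y^{1/2}}\frac{1+\min\{k^2,x\}Y^{-1/2}}{k^2}\ll H^{\eta+\epsilon-1/40}x^{1/2}.$$
Lemma \ref{sieve} now gives $\|F''\|_*^2\ll H^{-1/50}x^{1/2}$.

By \eqref{model}, it remains to prove that $\|F'\|_*^2=(1+O(H^{-1/4}))\|F'\|_\md^2$. By Lemma \ref{factor}, only $O(H^{d+\epsilon})$ polynomials in the support of $W$ lie outside $\mathcal I$. In particular $\nu(0)=1+O(H^{-1/4})$, which deals with the diagonal. There are at most $H^{3B}$ frequencies, so the pairs with $\nu(\omega-\omega')\ll H^{-3B-1}$ are negligible.

Let $\omega\neq\omega'$ be frequencies of $F'$ such that $\xi=\omega-\omega'$ vanishes on $g\Z[t]$ for some $g\in\mathcal G$. Put $m=(q,g(r))(q',g(r'))\leq Y^2$. For $\ell\nmid m$, comparing the values at $g$ and $tg$ shows that the $\ell$-components of $\omega$ and $\omega'$ agree. Thus $m^2\xi=0$. It follows that $\|\xi\|\geq Y^{-4}$, so $\nu(\xi)\ll H^{-1+\epsilon}$ by \eqref{poisson}. Moreover $\xi(1)$ and $\xi(t)$ have a common denominator at most $Y^4$, so each $\omega$ has at most $Y^{12}=H^{3/5}$ partners $\omega'$. These pairs contribute $O(H^{-2/5+\epsilon}\|F'\|_\md^2)$.
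\end{proof}

\section{Reducible polynomials}
\begin{lemma}\label{red}
If $d$ exceeds an absolute constant and $x\leq H^2$, then
$$(2H)^{-d-1}\sum_{\substack{P\in\cP_d(H)\\ P\text{ reducible}}}E_P(x)^2\ll xH^{-1+\epsilon}.$$
\end{lemma}
\begin{proof}
We apply Lemma \ref{factor}(2) with $C=3$. The exceptions contribute $O(x^2H^{-3+\epsilon})$, which is admissible. So let $P=hR$, with $j=\deg h\in\{1,2\}$, $|h|\leq H^{6/d}$, and $R$ irreducible of degree $d-j$ and height at most $H_1\asymp H/|h|$. If $h$ has a repeated factor, then $\mathfrak S_P=0$ and $E_P(x)\ll1$.

Fix any other $h$. From now on the norms refer to $R\in\cP_{d-j}(H_1)$. We have $H^{9/10}\leq H_1\ll H$, and we use \S\ref{s5} with $B=120$. It suffices to prove that
\begin{equation}\label{goal}
\|E_{hR}(x)\|_*^2\ll|h|^4H^\epsilon\cdot\begin{cases}x,&j=1,\\x^{4/3}H^{3\eta},&j=2,\end{cases}
\end{equation}
because $\sum_h|h|^4H_1^{d-j+1}\ll H^{d+1-j}$.

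Put $y=x^{1/2}$ if $j=1$ and $y=x^{2/3}$ if $j=2$. Let
$$N_k:=\#\{n\leq x:h(n)\neq0,\ k^2\mid h(n)R(n)\},\qquad\Delta_k:=N_k-x\varrho_{hR}(k^2)k^{-2}.$$
Then $E_{hR}(x)=\sum_k\mu(k)\Delta_k$, and $\Delta_k\ll k^\epsilon$ by \eqref{count}. The terms $k\leq y$ are therefore admissible.

Let $Z=H^{50}$. If $k>Z$ and $k^2\mid h(n)R(n)\neq0$, then $R(n)$ is divisible by the square of $k/(k,h(n))>H^{45}$. Lemma \ref{digits}(2) with $\alpha=5/2$ gives $\|\sum_{k>Z}N_k\|_*\ll1$. For $y\leq w\leq Z$ put $\Theta_w:=\sum_{w<k\leq Z}N_k$. By \eqref{rho} and Lemma \ref{sieve},
\begin{equation}\label{w}
\Big\|\sum_{k>w}\mu(k)\Delta_k\Big\|_*^2\ll H^{3\eta}\|\Theta_w\|_\md^2+H^\epsilon(x/w)^2+1.
\end{equation}

We next bound $\|\Theta_w\|_\md$. With $q=k^2/(k^2,h(n))$ and $q'=k'^2/(k'^2,h(m))$, and omitting the zeros of $h$ throughout, we have
$$\|\Theta_w\|_\md^2=\sum_{n,k}\frac1q\sum_{m,k'}\frac{(q,q',n-m)}{q'}.$$
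If $v\mid q'$ then $v/q'\leq(k'^2,vh(m))/k'^2$. By \eqref{sigma}, the inner sum is at most
\begin{equation}\label{inner}
\sum_{v\mid q}\ \sum_{\substack{m\leq x\\m\equiv n\bmod v}}\sigma_y(vh(m))\ll H^\epsilon\sum_{v\mid q}\ \sum_{\substack{m\leq x\\m\equiv n\bmod v}}\ \sum_{\substack{b^2\mid h(m)\\(b,v)=1}}\min\{1,vb/y\}.
\end{equation}
For each $b\leq y$ there are $O(|h|^2b^\epsilon(1+x/(vb^2)))$ values of $m$, so these $b$ contribute $O(|h|^2H^\epsilon y)$.

The number of pairs $(m,b)$ with $b>y$ is $O(|h|H^\epsilon y)$. For $j=1$ this holds because $h$ is injective with values $O(|h|x)$. For $j=2$ write $h(m)=ub^2$, where $0<|u|\ll|h|y$, and complete the square. Each $u$ then gives $O(H^\epsilon)$ pairs, since an equation $a_1X^2+a_2Y^2=a_3$ with non-zero integer coefficients has $O((|a_1a_2a_3|M)^\epsilon)$ integer solutions of height at most $M$ \cite[Lemma 3.5]{VW}.

Thus \eqref{inner} is $O(|h|^2H^\epsilon y)$. The case $v=1$ of this argument gives the same bound for $\sum_{n,k}1/q\leq\sum_n\sigma_w(h(n))$. For $j=1$ we also have
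$$\sum_n\sigma_w(h(n))\ll H^\epsilon\sum_b|h|xb^{-2}\min\{1,b/w\}\ll|h|H^\epsilon x/w.$$
Hence
\begin{equation}\label{theta}
\|\Theta_w\|_\md^2\ll|h|^4H^\epsilon y^2,\qquad\text{and}\qquad\|\Theta_w\|_\md^2\ll|h|^3H^\epsilon xy/w\quad\text{if }j=1.
\end{equation}
Taking $w=y$ in \eqref{w} proves \eqref{goal} for $j=2$.

Let $j=1$ and take $w=yH^{1/20}$. Then \eqref{w} is admissible, and it remains to treat $F=\sum_{y<k\leq w}\mu(k)\Delta_k$. This is a linear combination of the functions $c_q(R(r))$. Let $\Pi_e$ be the orthogonal projection onto the frequencies whose conductor has radical $e$. Then $\|\Pi_e\Delta_k\|_\md\ll k^\epsilon$, and $\Pi_e\Delta_k=0$ unless $e\mid k$. For $F^\sharp=\sum_{e>H^{1/5}}\Pi_eF$, Lemma \ref{sieve} gives
$$\|F^\sharp\|_*^2\ll H^{3\eta+\epsilon}\sum_{e>H^{1/5}}(w/e)^2\ll x.$$
The frequencies of $F-F^\sharp$ are at least $H^{-4/5}$ apart. By Lemma \ref{smooth},
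$$\|F-F^\sharp\|_*\ll\|F\|_\md\leq\|\Theta_y\|_\md+x\Big\|\sum_{y<k\leq w}\varrho_{hR}(k^2)k^{-2}\Big\|_\md.$$
As $R$ varies modulo $\ell^2$, the mean of $\varrho_{hR}(\ell^2)$ is $\sum_{r\bmod\ell^2}(\ell^2,h(r))\ell^{-2}\leq3$. Its mean square is $O(\ell)$, because $\varrho_{hR}(\ell^2)\leq d\ell$ unless $\ell^2\mid\mathcal C(R)$. So the square of the last term is $O(x^2H^\epsilon\sum_{k,k'>y}(k,k')(kk')^{-2})=O(xH^\epsilon)$. Together with \eqref{theta}, this proves \eqref{goal} for $j=1$.
\end{proof}

\section{Conclusion of the proof}
In each case we use \eqref{split}, the triangle inequality and Lemma \ref{V}.

\begin{proof}[Proof of Theorem \ref{T1}(1)]
Take $z=x^{1/12}H^{1/2-\lambda}$ and $T=H^{1-\lambda}$, with $\lambda>0$ small in terms of $\alpha$. Apart from factors $H^\epsilon$, the terms in Lemmas \ref{low} and \ref{high} satisfy
$$\frac{x^{1/2}T}H+\frac{z^2}T+\frac{z^6}{T^3}+\frac{z^2}H\ll\frac{x^{1/2}}{H^\lambda},\qquad
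\frac{x^4}{z^2H^2}=x^{1/2}\frac{x^{10/3}}{H^{3-2\lambda}},$$
$$\frac xz+\frac{x^2}{z^3}+\frac{x^2}{H^{3/2}}+\frac{x^{3/4}}{H^{1/4}}\ll x^{1/2}H^{3\lambda}\Big(\frac xH\Big)^{1/4}.$$
Since $\alpha<9/10$, all of these are $O(x^{1/2}H^{-\lambda})$. Hence $\|E_P(x)\|_H^2=V(x)+O(x^{1/2}H^{-\lambda/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(3)]
Take $z=H^{1/3}\geq x$ and $T=H^{3/4}$. Lemmas \ref{low} and \ref{high} give $\|F_z\|_H^2=V(x)+O(1)$ and
$$\|A_z\|_H^2+x^2\|S_z\|_H^2\ll H^\epsilon(x/z)^{3/4}\leq z^{3\epsilon}(x/z)^{3\epsilon}=x^{3\epsilon}.$$
Therefore $\|E_P(x)\|_H^2=V(x)+O(x^{1/4+2\epsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $\alpha\geq1$. Let $c$ be as in Lemma \ref{digits}, and take $B=2\lceil16/c\rceil$ and $z=H^{B/2}$. For irreducible $P$ we have $P(n)\neq0$. By \eqref{sigma}, $\sigma_z(P(n))$ is always $O(H^\epsilon)$, and it is $O(H^\epsilon z^{-1/2})$ unless $b^2\mid P(n)$ for some $b>z^{1/2}$. Thus \eqref{Mz}, \eqref{Sz} and Lemma \ref{digits}(2) give
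$$\|A_z\|_*^2+x^2\|S_z\|_*^2\ll x^2H^\epsilon(z^{-1}+Hz^{-c/2})\ll H^{-1+\epsilon}.$$
For $d$ large in terms of $B$, Lemma \ref{irr} now yields
\begin{equation}\label{last}
\|E_P(x)\|_*^2=V(x)+O(x^{1/2}H^{-1/100})\qquad(x\leq H^\alpha),
\end{equation}
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(2)]
Add Lemma \ref{red} to the case $\alpha=2$ of \eqref{last}. For $d$ larger than an absolute constant and $x\leq H^2$, we obtain
$$\|E_P(x)\|_H^2=\gamma_0x^{1/2}+O\big(x^{1/4+\epsilon}+x^{1/2}H^{-1/100}+xH^{-1+\epsilon}\big).$$
This gives \eqref{main} for every $\alpha<2$.
\end{proof}

\end{document}
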